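# Percolation of Block Clusters in Frustrated Spin Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cataudella, Franzese, Nicodemi, Scala and Coniglio proposed that the percolation temperature of a frustrated spin model can be brought down to the critical temperature by building clusters on larger and larger units. We show that this depends on the dimension. In two dimensions, for any bounded finite-range interaction with spin-flip symmetry, ordered or disordered, a finite unit with uniformly subcritical clusters exists if and only if correlations decay exponentially in a multi-spin sense. This condition follows from weak mixing, and the optimal percolation temperature converges to its threshold. In three or more dimensions we give a ±J model with no phase transition in which every cluster representation has a spanning cluster for $T\le J/2$.

## I. Introduction

For the Ising ferromagnet, the clusters of Fortuin and Kasteleyn [1] and of Coniglio and Klein [2] turn spin correlations into connection probabilities. They percolate exactly at the critical temperature $T_c$, and flipping them independently gives the Swendsen–Wang dynamics [3]. With frustration, connections of opposite signs cancel in the correlations, and percolation sets in at a temperature $T_p>T_c$. Kandel, Ben-Av and Domany [4] repaired this on the fully frustrated square lattice by choosing the bonds of a whole plaquette jointly. Brower and Tamayo [5] observed that blocks admit many exact representations, including ones with "virtual" bonds between spins that do not interact.

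Cataudella et al. [6] turned these ideas into a general programme. One divides the lattice into units, matches connectivity to correlation inside each unit, and enlarges the unit to drive $T_p$ towards $T_c$. Their simulations with small units gave $T_p\simeq T_c$ for several ordered frustrated models. For the planar spin glass, passing from bonds to plaquettes lowered $T_p$ from about 1.8 to about 1.4. Convergence for large units was left as an expectation.

Other work has not settled the question. Coddington and Han [7] found numerically that small units fail for the spin glass and for the fully frustrated cubic lattice. Alfaro Miranda et al. [8] restored the equality of correlation and connectivity with negative bond weights, which cannot be sampled, and concluded against constructive schemes. Two-replica clusters, which are a different object, appear numerically to percolate only at $T=0$ in the planar spin glass [9]. Generalized cluster representations have been studied rigorously in [10,11]. To our knowledge, neither convergence nor its failure has been proved for frustrated lattice models.

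The aim of this paper is to decide when large units can succeed. Sections II and III define the clusters and state a necessary and sufficient condition in two dimensions (Theorem 1). Sections IV and V prove it. Section VI shows that for $d\ge3$ every cluster representation can fail (Theorem 2). Sections VII and VIII treat the models of [6] and the dynamics. The Appendix derives our condition from weak mixing.

Two tools are borrowed. Compensating a small local success probability by many attempts is the mechanism behind "weak mixing implies strong mixing" in the plane [12–14]. The parity argument in Section VI is that of Sperner's lemma and the Hex theorem; see [15] for the latter and for a related use of topology in percolation.

## II. Block clusters in frustrated systems.

Each site of $\mathbb Z^d$ carries $m$ Ising spins, and
$$\mathcal H(S)=\sum_p \mathcal H_p(S),\qquad \mathcal H_p(-S)=\mathcal H_p(S),\qquad |\beta \mathcal H_p|\le b. \tag{1}$$
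Here $p$ runs over the unit cubes, which we call plaquettes, and $\mathcal H_p$ depends on the spins at the corners of $p$. The $\mathcal H_p$ may be deterministic or independent and random. A bar denotes the disorder average. After grouping sites, (1) covers all even finite-range models with bounded, independent couplings. We set $k_B=1$ and write $\mu_N$ for the Gibbs measure on $\Lambda_N=[-N,N]^d$ with free boundary.

A *bond configuration* $c$ is a partition of the spins into clusters, together with the relative signs of the spins in each cluster. Let $\delta_c(S)$ be 1 if $S$ has these relative signs, and 0 otherwise. A *cluster representation* is any identity $\mu_N=\sum_c W_c\delta_c$ with $W_c\ge0$. It defines a joint law $W_c\delta_c(S)$ under which, given $c$, the clusters are reversed independently with probability 1/2.

Block representations are obtained by tiling space with the units $[0,\ell]^d+\ell\mathbb Z^d$, which share their boundary sites. On each unit $U$ one solves
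$$f_U(S):=\prod_{p\subset U}e^{-\beta\mathcal H_p(S)}=\sum_c w_c\,\delta_c(S),\qquad w_c\ge0. \tag{2}$$
The weights may depend on $T$ and on the couplings in $U$. Given $S$, the units independently choose $c$ with probability $w_c\delta_c(S)/f_U(S)$, and clusters that share a spin are merged.

This is the scheme of [4,6] with one enlargement. The bonds in [6] lie on satisfied interactions, whereas we allow virtual bonds [5], of either sign, between any two spins of a unit.

Write $x\leftrightarrow y$ if a spin at $x$ and a spin at $y$ lie in the same cluster. We call a solution of (2) *subcritical* if there are $C$ and $\xi$ such that
$$\overline{\max_S P(x\leftrightarrow y\mid S)}\le Ce^{-|x-y|/\xi} \tag{3}$$
for all $N$ divisible by $\ell$ and all $x,y\in\Lambda_N$. Let $T_p(\ell)$ be the infimum of the temperatures above which a subcritical solution always exists.

## III. A condition relating correlation and connectivity.

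For disjoint finite sets of sites $A$ and $B$, define
$$\Delta_N(A,B)=\max_S\left[1-\frac{\mu_N(S_A,-S_B)}{\mu_N(S_A,S_B)}\right]\in[0,1].$$
This measures the cost of reversing $B$ relative to $A$. For two single spins it equals $2|\langle S_xS_y\rangle|/(1+|\langle S_xS_y\rangle|)$. We say that *condition (P)* holds if there are $C$ and $\xi$ such that, for all $A$ and $B$,
$$\liminf_{N\to\infty}\overline{\Delta_N(A,B)}\le C\sum_{x\in A,\,y\in B}e^{-|x-y|/\xi}. \tag{P}$$
This is Alexander's ratio weak mixing [16], restricted to spin reversal and averaged over the disorder.

Let $T_*$ be the infimum of the temperatures above which (P) always holds. Condition (P) implies exponential decay of the pair correlation, and it follows from weak mixing (see the Appendix). Thus $T_*=T_c$ whenever both properties set in at $T_c$.

**Theorem 1.** *Let $d=2$.*

*(a) If (P) holds, then (2) has a subcritical solution for every even $\ell\ge\ell_0$, where $\ell_0$ depends only on $C,\xi,b,m$.*

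*(b) If (2) has a subcritical solution for some $\ell$, then (P) holds.*

*(c) $T_p(\ell)\ge T_*$, and $T_p(\ell)\to T_*$ as $\ell\to\infty$ through even values.*

Part (b) is simple and holds in any dimension. On the event that no cluster meets both $A$ and $B$, reverse all clusters that meet $B$. This involution preserves the joint weight and sends $(S_A,S_B)$ to $(S_A,-S_B)$. Hence
$$\mu_N(S_A,-S_B)\ge\mu_N(S_A,S_B)\Big[1-\sum_{x\in A,y\in B}\max_S P(x\leftrightarrow y\mid S)\Big],$$
and (3) gives (P) with the same constants.

For part (a) we shall cut each unit like a pie. At the centre is a small square in which all interactions are deleted. Many domain walls run from it to the boundary of the unit, and each can be opened with a probability bounded away from zero.

## IV. Domain walls of bounded cost.

### A. Geometry.

Use coordinates in which $U=[-L,L]^2$, so that $\ell=2L$. Fix integers $k,R,n$. The *candidate squares* are
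$$Q_i=(h_i,h_i)+[-R,R]^2,\qquad h_i=10Ri,\qquad i=1,\dots,n.$$
Put $y_j=\lfloor jL/4k\rfloor+\frac12$. From $Q_i$ draw the $2k$ segments
$$\text{from }\ (h_i\pm R,\ h_i+jR/4k)\ \text{ to }\ (\pm L,\ y_j),\qquad j=1,\dots,k,$$
and the $2k$ segments obtained by exchanging the two coordinates. The outer endpoints do not depend on $i$, and adjacent units have the same endpoints on their common side.

These segments divide $U$, minus the interior of $Q_i$, into $4k$ *sectors*. A site lying on a segment is counted with the sector above it, or to its right for the nearly vertical segments.

For a segment $\gamma$, let $t(z)$ be the distance from $z$ to the nearer endpoint. The *wall* $E$ of $\gamma$ is the set of plaquettes of $U$ outside $Q_i$ whose centres satisfy
$$\operatorname{dist}(z,\gamma)\le1+\sqrt{t(z)}. \tag{4}$$
Every plaquette of $U$ outside $Q_i$ that meets $\gamma$ belongs to $E$.

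For $R\ge R_0(k)$ and $L\ge L_0(k,R,n)$, the $4k$ walls from $Q_i$ are disjoint from one another and from the other candidates. Each wall meets only the two sectors next to its segment. Indeed:

- The nearly horizontal segments have slope at most 1/3. Their walls lie in the cone $|z_2-h_i|\le|z_1-h_i|/2$, and the vertical ones are symmetric.
- On the other candidates, the ratio $|z_2-h_i|/|z_1-h_i|$ lies between 9/11 and 11/9.
- At distance $t$ from their inner endpoints, neighbouring segments are separated transversally by at least $(R+t/4)/4k$. This exceeds $10(1+\sqrt t)$ once $R$ is a large multiple of $k^2$.

Let $V$ be the set of sites of $E$, and let $W\subset V$ consist of the sites whose four plaquettes all lie in $E$. The segment divides the *rim* $V\setminus W$ into two parts, $A$ and $B$, one in each adjacent sector. For a rim configuration $\tau$, let $\theta\tau$ be $\tau$ with $B$ reversed. Define
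$$g=\prod_{p\in E}e^{-\beta\mathcal H_p},\qquad Z(\tau)=\sum_{S_W}g(\tau,S_W),\qquad \kappa=\max_\tau\left|\ln\frac{Z(\tau)}{Z(\theta\tau)}\right|.$$
We call $\kappa$ the *cost* of the wall. It depends only on the couplings in $E$.

### B. The cost does not grow with the length.

**Lemma.** *Assume (P). For every $\eta>0$ there is $K$, depending only on $\eta,C,\xi,b,m$, such that each wall has $\kappa>K$ with probability at most $\eta$ over the disorder.*

*Proof.* Let $O$ be the set of sites outside $V$ that share a plaquette with a site of $V$, and put $F=(V\setminus W)\cup O$. The line through $\gamma$ divides $F$ into $F_A\supset A$ and $F_B\supset B$. Extend $\theta$ to the reversal of $F_B$.

There is an absolute constant $t_0\ge16$ such that
$$x\in F,\ \ t(x)\ge t_0\quad\Longrightarrow\quad x\text{ is at distance at least }\tfrac12\sqrt{t(x)}\text{ from the line.} \tag{5}$$
To see this, note that some plaquette at $x$ is not in $E$. Away from the endpoints, this can only be because it violates (4). Also $\operatorname{dist}(x,\gamma)\le\sqrt{t(x)}+O(1)$, so the point of $\gamma$ nearest to $x$ is not an endpoint, and the distances to $\gamma$ and to the line agree.

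Let $F_A^r$ and $F_B^r$ be the parts of $F_A$ and $F_B$ with $t\ge r$, where $r\ge t_0$. By (5),
$$\sum_{x\in F_A^r,\,y\in F_B^r}e^{-|x-y|/\xi}\le\Big(\sum_{x\in\mathbb Z^2:\ t(x)\ge r}e^{-\sqrt{t(x)}/2\xi}\Big)^2.$$
The right side tends to zero as $r\to\infty$, uniformly in $\gamma$. Fix $r$ so that it is at most $\eta/4C$. By (P) and Markov's inequality, there is a large $N$ for which $\Delta_N(F_A^r,F_B^r)\le\frac12$ with probability at least $1-\eta$. We work on this event.

At most $\nu=2(2r+1)^2$ sites of $F$ have $t<r$. Whatever the other spins are, a site takes each of its states with probability at least $2^{-m}e^{-8b}$. Therefore, for all $S$,
$$\left|\ln\frac{\mu_N(S_F)}{\mu_N(\theta S_F)}\right|\le K_1:=\ln2+\nu(m\ln2+8b). \tag{6}$$

Summing over the spins outside $F$ gives
$$\mu_N(S_F)=Z(\tau)\,e^{-\beta\mathcal H'(S_F)}\,G(S_O).$$
Here $\mathcal H'$ collects the plaquettes outside $E$ that touch $V$, and $G$ comes from those that do not touch $V$. A term of $\mathcal H'$ changes under $\theta$ only if it has corners in both $F_A$ and $F_B$. By (5), the number of such terms is at most an absolute constant $\nu_0$.

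Put $u(\tau)=\ln[Z(\tau)/Z(\theta\tau)]$ and $v(S_O)=\ln[G(S_O)/G(\theta S_O)]$. Then (6) gives
$$|u(\tau)+v(S_O)|\le K:=K_1+2b\nu_0$$
for all $\tau$ and $S_O$. Replacing $\tau$ by $\theta\tau$ while keeping $S_O$ fixed changes the sign of $u$ only. Hence $|u|\le K$. ∎

## V. Construction of the clusters in two dimensions.

### A. Solving the unit equation.

Suppose a nonnegative function is invariant under the reversal of each block of a partition of the spins. Then it is a nonnegative combination of functions $\delta_c$ whose clusters are these blocks, with one $c$ for each orbit. It therefore suffices to write $f_U$ as a sum of such terms. Given $S$, a term is selected with probability equal to its value divided by $f_U(S)$.

Call a candidate *admissible* if, on each of its four sides, at most $k/3$ of its walls have cost above $K$. This depends on the couplings in $U$ but not on the spins.

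*Step 1: the hub.* The weight $g_i=\prod_{p\subset Q_i}e^{-\beta\mathcal H_p}$ is at least $a=e^{-4bR^2}$. For the first admissible candidate, write
$$g_i=a+(g_i-a).$$
In the first term we call $Q_i$ the *hub* and go to Step 2. In the second term we repeat the operation with the next admissible candidate. If the candidates are exhausted, the whole unit forms one block. For every $S$, each attempt succeeds with probability $a/g_i\ge e^{-8bR^2}$.

*Step 2: the walls.* Consider a wall from the hub, with weight $g$. For each set $D$ of spins in $W$, let $\theta_D$ reverse $D$ and all spins of $B$, and define
$$g_D(S)=\frac{g(S)\,g(\theta_DS)}{\max\{Z(\tau),Z(\theta\tau)\}}. \tag{7}$$
This function is even and invariant under $\theta_D$. As $D$ varies, $\theta_DS$ runs through all configurations with rim $\theta\tau$. Hence
$$\sum_Dg_D=g\,\min\{1,Z(\theta\tau)/Z(\tau)\}\in[e^{-\kappa}g,\ g]. \tag{8}$$
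Write $g=\sum_Dg_D+g_\times$, where $g_\times\ge0$ is even. The wall is *open* in the terms $g_D$ and *closed* in the term $g_\times$. Given $S$ and the hub, the walls open independently, each with probability at least $e^{-\kappa}$.

*Step 3: the partition.* The spins strictly inside the hub are singletons. Start with one block for each sector, leaving out the interiors $W$ of the walls. For an open wall, attach $D$ to the sector containing $B$, and the remaining spins of $W$ to the sector containing $A$. For a closed wall, merge $W$ and both sectors.

Every factor of the resulting term is invariant under the reversal of every block. For the hub this holds because its factor is constant. For an open wall it follows from (7). Each remaining factor is a closed wall, a failed candidate or an ordinary plaquette; it is even and has all its spins in one block. We have thus solved (2).

### B. The solution is subcritical.

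Call a side shared by two units *cut* if both units have hubs and, for some $j$, the two walls ending at the $j$th point of that side are both open. Call a unit *good* if its four sides are cut, and *bad* otherwise. Put
$$q_U=\max_SP(U\text{ is bad}\mid S).$$
This depends only on the couplings in $U$ and its four neighbours.

By the Lemma and Markov's inequality, a candidate is inadmissible with probability at most $12\eta$. So the probability that a unit has fewer than $n/2$ admissible candidates is at most $24\eta$.

Suppose that $U$ and its four neighbours each have at least $n/2$ admissible candidates. For every $S$, each of them fails to find a hub with probability at most $(1-e^{-8bR^2})^{n/2}$. Given the hubs, each side of $U$ has at least $k/3$ indices $j$ for which both walls cost at most $K$. Consequently
$$\overline{q_U}\le120\eta+4(1-e^{-2K})^{k/3}+5(1-e^{-8bR^2})^{n/2}. \tag{9}$$
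Choose the parameters in the order $\eta$, $K$, $k$, $R\ge R_0(k)$, $n$. The right side of (9) can then be made strictly smaller than $\varepsilon=16^{-9}$, for every $L\ge L_0(k,R,n)$.

It remains to show that long connections need many bad units. We may extend $S$ outside $\Lambda_N$ and add the outer units, since this only enlarges clusters.

Assign each site on a side of a unit to one endpoint of that side, with corners assigned to themselves. On a cut side, select one point where both walls are open, and divide the sites at that point. On other sides the assignment is arbitrary. In a good unit, the four selected open walls separate the four corners. Hence all boundary sites of any one block are assigned to the same corner.

Now follow a chain of blocks from $x$ to $y$, and record the corners assigned to the sites shared by consecutive blocks. The corner can change only across a bad unit. So $x\leftrightarrow y$ requires a self-avoiding path of bad units, consecutive ones sharing at least a corner. The path has length $r\ge|x-y|_\infty/\ell-2$ and starts in one of at most 16 units.

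There are at most $2\cdot8^r$ such paths of length $r$. Each contains at least $r/9$ units whose positions agree modulo 3. These units, together with their neighbours, involve disjoint couplings and independent choices. Therefore
$$\overline{\max_SP(x\leftrightarrow y\mid S)}\le2\cdot8^r\varepsilon^{r/9}=2^{1-r}. \tag{10}$$
This proves part (a).

For part (c), the inequality $T_p(\ell)\ge T_*$ follows from (b). Fix $\beta_1<1/T_*$ and $\beta\in[0,\beta_1]$, and take an $\ell$ that works at $\beta$. For this $\ell$ the wall costs are Lipschitz in $\beta$, uniformly in the couplings. The bound on (9) is strict, so after slightly increasing $K$ and $b$, (10) holds in a neighbourhood of $\beta$.

By (b), condition (P) holds in that neighbourhood with fixed constants. By compactness it holds with fixed constants on all of $[0,\beta_1]$. Part (a) then gives a single $\ell_0$ for the whole interval, so $T_p(\ell)\le1/\beta_1$ for even $\ell\ge\ell_0$. ∎

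## VI. A decorated Ising model.

In the plane, sectors meet at isolated hubs, so hubs can be very rare. In three dimensions, three clusters meet along lines. We now give a model in which long lines of this kind are too costly.

Place a base spin $s_x$ at each site of $\mathbb Z^d$. Use the standard triangulation whose simplices are obtained from a site by adding the $d$ unit vectors in some order. To each triangle $t$, with base spins $s_1,s_2,s_3$, attach four decorating spins $\sigma_{t,\epsilon}$, one for each $\epsilon=(1,\pm1,\pm1)$. With $J>0$ and $J'\ge0$, let
$$\mathcal H=-J'\sum_{\langle x,y\rangle}s_xs_y-J\sum_{t,\epsilon}\sigma_{t,\epsilon}\,(\epsilon_1s_1+\epsilon_2s_2+\epsilon_3s_3). \tag{11}$$
This frustrated pair interaction has the form (1), once decorations are assigned to the lowest vertex of their triangle.

For any base spins, exactly one of the four sums $\epsilon\cdot s$ has modulus 3, and the others have modulus 1. Summing over the decorations of a triangle therefore gives the constant $16\cosh^3(\beta J)\cosh(3\beta J)$. The base spins form precisely the ferromagnet with coupling $J'$, and given them the decorations are independent.

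That ferromagnet is weak mixing at every temperature above its Curie point [17]. The decorations are local random functions of it and inherit this property. At and below the Curie point, its pair correlation does not decay exponentially. Hence $T_*$ is the Curie temperature, which is proportional to $J'$. For $J'=0$ the base spins are independent, all correlations have finite range, and there is no phase transition.

**Theorem 2.** *Let $d\ge3$, $J'\ge0$ and $T\le J/2$, and take any cluster representation of (11). Consider a three-dimensional box with sides $L,L,h$, all of whose triangles occur in the Hamiltonian. With probability at least*
$$1-L^2\,(30e^{-2\beta J})^h\ \ge\ 1-L^2(0.55)^h, \tag{12}$$
*a single cluster contains a path of the triangulation that crosses the box in the first or second direction. Moreover, the mean size of the cluster of a uniformly chosen base spin diverges as $N\to\infty$.*

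Nothing is assumed about the units, the bonds or the choice of nonnegative weights. With $h=L$, the spanning probability tends to one. Thus $T_p(\ell)\ge J/2$ for all $\ell$, while $T_c$ is zero or as small as we like. In particular, Theorem 1(a) is false in every dimension $d\ge3$.

*Proof.* Call a triangle *tricolored* if its base spins lie in three different clusters. We first show that for every set $\Gamma$ of triangles,
$$P(\text{all triangles of }\Gamma\text{ are tricolored})\le(10\delta)^{|\Gamma|},\qquad\delta=e^{-2\beta J}. \tag{13}$$

Say that a decorating spin makes an *error* if it differs from the majority of $\epsilon_1s_1,\epsilon_2s_2,\epsilon_3s_3$. Let $X$ be the number of errors on $\Gamma$. Given the base spins, errors are independent and each has probability at most $\delta$. So $\langle z^X\rangle\le(1+\delta z)^{4|\Gamma|}$ for $z\ge1$.

Now condition on a bond configuration $c$ in which $t$ is tricolored. Its three base spins are then independent and uniform. A decorating spin of $t$ is either independent of them, or equal to one of them up to a fixed sign. Its error probability is therefore 1/2, 1/4 or 3/4.

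If all of $\Gamma$ is tricolored, it follows that $E(X\mid c)\ge|\Gamma|$. Jensen's inequality then gives $E(z^X\mid c)\ge z^{|\Gamma|}$. The probability in (13) is thus at most $[(1+\delta z)^4/z]^{|\Gamma|}$. Taking $z=1/(3\delta)$ gives $(256\delta/27)^{|\Gamma|}$, which proves (13).

Next suppose that the box $[0,L]^2\times[0,h]$ has no crossing. Split the base spins of each cluster into components connected by edges of the triangulation inside the box. Label a component

- 1 if it touches the face $x_1=0$;
- 2 if it does not, but touches the face $x_2=0$;
- 3 otherwise.

Call a triangle *complete* if it carries all three labels. Its vertices are mutually adjacent, so a complete triangle is tricolored.

The face $x_1=0$ carries only the label 1. The faces $x_1=L$, $x_2=0$ and $x_2=L$ lack the labels 1, 3 and 2 respectively. So no side face contains a complete triangle.

On the perimeter of the bottom face, edges labelled $\{1,2\}$ occur only along $x_2=0$. There the labels run from 1 to 2, so the number of such edges is odd. A complete triangle has one such edge, and any other triangle has zero or two. Hence the bottom face contains an odd number of complete triangles.

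Each tetrahedron has either zero or two complete faces. The complete triangles therefore link up into disjoint cycles and paths, and the paths end on the top or bottom face. Since the bottom has an odd number of ends, some path joins bottom to top.

This path has at least $h$ distinct triangles. There are at most $2L^2\,3^{h-1}$ choices for its first $h$ triangles, and (13) gives (12).

Finally, for each large $j$ with $2^j\le N/2$, fill a fixed fraction of $\Lambda_N$ with disjoint boxes having $L=2^j$ and $h=3j$. By (12), each box contains, with probability at least 1/2, at least $2^j$ base spins of one cluster. A uniformly chosen base spin thus lies in a cluster of size at least $2^j$ with probability at least $\mathrm{const}\cdot2^{-j}/j$. Multiplying by $2^{j-1}$ and summing over $j$ shows that the mean size is at least $\mathrm{const}\cdot\ln\ln N$. ∎

## VII. Spin glasses and other planar models.

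For model (11) in $d=2$, Theorem 1 gives $T_p(\ell)\to T_c$ with no further hypothesis. The same Hamiltonian therefore exhibits both sides of the dichotomy. The convergence also holds for the decorated model of [6], where summing out the decorations again leaves a ferromagnet.

For the asymmetric fully frustrated model and the ±J spin glass of [6], Theorem 1 gives $T_p(\ell)\to T_*$. One expects $T_*=T_c$ in both cases, which for the symmetric spin glass means $T_*=0$. We do not prove these two identifications. What is proved is that frustration and disorder create no additional obstacle in the plane: large units give subcritical clusters at every temperature where the spin system is weak mixing on average. For spin glasses that property has a finite-volume criterion [13].

## VIII. Monte Carlo dynamics of the block clusters.

Any solution of (2) defines a dynamics: choose the bonds given the spins, then reverse each cluster with probability 1/2. Both moves sample conditional distributions of the joint law, so detailed balance holds.

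The dynamics can also be made ergodic. Write $f_U=\min f_U+(f_U-\min f_U)$, representing the first term by singletons and the second by a single cluster. Mix this solution into that of Section V with a sufficiently small coefficient. The bound $\overline{q_U}<\varepsilon$ persists, and every transition now has positive probability.

**Proposition.** *Take a deterministic weak mixing model and a subcritical solution of (2), and let $M$ be the total magnetization. As $N\to\infty$, the normalized equilibrium autocorrelation of $M^2$ tends to zero, uniformly over all lags of one sweep or more.*

*Proof.* The transition operator $f\mapsto E[E(f\mid c)\mid S]$ is self-adjoint with spectrum in $[0,1]$. The autocovariance is therefore nonnegative and at most its value at lag one. That value is $\operatorname{Var}Y$, where $Y=E(M^2\mid c)=\sum_\alpha m_\alpha^2$ and $m_\alpha$ is the magnetization of cluster $\alpha$.

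Let $\mathcal N$ be the number of spins. By (3), cluster sizes have bounded moments, so
$$\operatorname{Var}M^2\ge E\operatorname{Var}(M^2\mid c)=2E\Big(Y^2-\sum_\alpha m_\alpha^4\Big)\ge2\langle M^2\rangle^2-O(\mathcal N).$$
Conditioning on all spins except one at each site of $(2\mathbb Z)^d$ shows that $\langle M^2\rangle\ge\mathrm{const}\cdot\mathcal N$.

On the other hand, $Y=\sum_iS_im_{\alpha(i)}$, where $\alpha(i)$ is the cluster of spin $i$. By (3), each summand is uniformly approximated in mean square by a bounded function of the spins and unit choices within a fixed distance of $i$. Weak mixing makes such functions asymptotically uncorrelated when they are far from each other and from the boundary. Thus $\operatorname{Var}Y=o(\mathcal N^2)$. ∎

## IX. Summary.

Enlarging the unit succeeds in two dimensions: uniformly subcritical block clusters exist exactly when (P) holds, and the optimal percolation temperature converges to $T_*$. In three or more dimensions it can fail for every choice of nonnegative weights, even in a model whose correlations have finite range. The difference is topological. In the plane three clusters need to meet only at isolated points, while in space they must meet along long lines.

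The planar result has limits. It uses virtual bonds, and its weights are not those selected by the matching rule of [6]. We do not know whether bonds on satisfied interactions alone suffice. Our bound on $\ell_0$ is far too large for simulations, and we obtain no critical exponents. Theorem 2 does cover the scheme of [6] as originally formulated, but it does not concern multi-replica moves.

## Appendix

We show that weak mixing implies (P) in any dimension. Without disorder, this also follows from [16]. By weak mixing, in the averaged form of [13], we mean that for all finite sets $Y\subset\Lambda$,
$$\overline{\max_{\tau,\tau'}\big\|\mu^\tau_{\Lambda,Y}-\mu^{\tau'}_{\Lambda,Y}\big\|}\le C\sum_{z\in Y,\ y\notin\Lambda}e^{-|z-y|/\xi}. \tag{14}$$
Here $\mu^\tau_{\Lambda,Y}$ is the law of $S_Y$ given the boundary condition $\tau$ outside $\Lambda$, and $\|\cdot\|$ is the total variation distance.

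We use the sup-norm distance $\rho$, which only changes constants. If $\rho(A,B)\le1$, then (P) is trivial for large $C$. Otherwise fix a large integer $r$ and put
$$\varphi(z)=\rho(z,A)-\min\{\rho(z,B),r\},\qquad Y=\{z:\varphi(z)\in\{0,1\}\}.$$
The function $\varphi$ is at most $-2$ on $A$, is at least 2 on $B$, and varies by at most 2 on a plaquette. So the finite set $Y$ separates $A$ from $B$, and $S_A$ and $S_B$ are independent given $S_Y$.

Write $\mu=\mu_N$, and let $s,s',\omega$ denote configurations on $A,B,Y$. Conditional independence gives
$$\mu(s,-s',\omega)\,\mu(-s,s',\omega)=\mu(s,s',\omega)\,\mu(-s,-s',\omega).$$
By spin-flip symmetry and the Cauchy–Schwarz inequality,
$$\mu(s,-s')=\sqrt{\mu(s,-s')\,\mu(-s,s')}\ \ge\ \mu(s,s')\sum_\omega\sqrt{\mu(\omega\mid s,s')\,\mu(\omega\mid-s,-s')}.$$
The last sum is at least one minus the total variation distance between the two conditional laws. Hence $\overline{\Delta_N(A,B)}$ is bounded by the right side of (14), with $\Lambda=\Lambda_{N-1}\setminus(A\cup B)$.

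The terms with $y\notin\Lambda_{N-1}$ vanish as $N\to\infty$. Those with $\rho(z,B)\ge r$ then vanish as $r\to\infty$, since also $\rho(z,A)\ge r$ and their number is polynomial in $r$. Each remaining $z$ has $|\rho(z,A)-\rho(z,B)|\le1$, so its contribution is at most
$$C_1e^{-[\rho(z,A)+\rho(z,B)]/4\xi}\le C_1\sum_{x\in A,\,y\in B}e^{-[\rho(z,x)+\rho(z,y)]/4\xi}.$$
Summing over $z$ gives at most $C_2\sum_{x\in A,y\in B}e^{-\rho(x,y)/8\xi}$, which is (P). ∎
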